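# The Dirac operator with a δ-shell on a broken line: a short proof without squaring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frymark, Holzmann and Lotoreichik determined the essential spectrum of the planar Dirac operator with a Lorentz scalar δ-shell on a broken line. They showed that a repulsive shell has at most one eigenvalue in the gap, and that an attractive shell has arbitrarily many when the angle is small. We give a short proof of their full theorem using only the first-order operator. The gap comes from an anticommutator identity. One explicit wave, used twice, gives both the essential spectrum and the eigenvalues of the attractive shell. The proof also shows that, as the angle closes, the eigenvalues become dense in two explicit intervals.

## 1. The theorem and what is new

Let $m>0$, $\omega\in(0,\pi/2)$ and $\tau\in\mathbb R\setminus\{-2,0,2\}$. In polar coordinates let $\Omega_+=\{r>0,\ |\theta|<\omega\}$, and put $\Omega_-=\mathbb R^2\setminus\overline{\Omega_+}$. Let $\Gamma$ be their common boundary and $\nu$ the unit normal pointing out of $\Omega_+$. With the Pauli matrices $\sigma_j$ and $\sigma\cdot x=\sigma_1x_1+\sigma_2x_2$, set

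$$
D=-i\sigma\cdot\nabla+m\sigma_3,\qquad a=\frac{4+\tau^2}{4-\tau^2},\qquad b=\frac{4\tau}{4-\tau^2},\qquad M=a+ib\,\sigma_3(\sigma\cdot\nu).
$$

Then $a^2-b^2=1$, $|a|>1$, and $ab$ has the sign of $\tau$. Derivatives are always taken separately on the two sides of an interface. In $L^2(\mathbb R^2;\mathbb C^2)$ define $Su=Du$ on

$$
\operatorname{dom}S=\{u_+\oplus u_-\in H^1(\Omega_+;\mathbb C^2)\oplus H^1(\Omega_-;\mathbb C^2):\ u_-=Mu_+\text{ on }\Gamma\}.
$$

**Theorem 1** ([FHL, Theorem 1.1]). *Let $A$ be any self-adjoint extension of $S$.*

*(i) If $\tau>0$, then $\sigma_{\rm ess}(A)=\{\lambda\in\mathbb R:|\lambda|\ge m\}$, and $A$ has at most one discrete eigenvalue, counted with multiplicity.*

*(ii) If $\tau<0$, then $\sigma_{\rm ess}(A)=\{\lambda\in\mathbb R:|\lambda|\ge m/|a|\}$. For every $N\in\mathbb N$ there is $\omega_\star\in(0,\pi/2)$, depending only on $N$ and $\tau$, such that for $\omega\le\omega_\star$ the operator $A$ has at least $N$ discrete eigenvalues, counted with multiplicity.*

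### Previous work

Frymark and Lotoreichik proved that $S$ is closed and symmetric with deficiency indices $(1,1)$ [FL, Section 2, especially Corollary 2.16(i)]; see also [PV]. We need only the following consequence.

**(F)** *$S$ is closed, and $\operatorname{dom}S$ has codimension at most one in $\operatorname{dom}A$.*

This is our only input beyond textbook analysis. The proof in [FHL] quotes it too, together with an explicit description of the extensions that we do not need. For completeness, the appendix reproves (F).

The only earlier proof of Theorem 1 that I know is that of [FHL]. The straight line was solved in [BHT]. For smooth curves with straight ends, [BEHT] computes the essential spectrum by boundary triples and reuses the trial functions of [FHL]. Also for smooth curves, [HLV] uses the quadratic form of the square to prove that the discrete spectrum is finite, and that it is nonempty if one side is convex and $-\tau>0$ is small or large enough. Neither paper covers the corner.

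### What is new

The proof below replaces each main step of [FHL].

| Step in [FHL] | Here |
|---|---|
| Quadratic form of $S^*S$, using tangential derivatives and interpolation spaces at the corner (§3, Appendix A) | Only the elementary mass term is needed (Lemma 3) |
| Spectral symmetry through the distinguished extension (§4), and comparison of the resolvents of $S^*S$ and $A^2$ (Proposition 5.1) | Not needed |
| Bracketing on five regions and a transcendental eigenvalue problem (Proposition 5.4, Appendix B) | An anticommutator (Lemma 4) and two cutoffs |
| Weyl sequences for forms (Proposition 5.5), and energy estimates on an $N$-dimensional trial space (Proposition 6.3) | One wave (Lemma 5) and dominated convergence |

We also obtain two additions, which appear to be new.

**Theorem 2.** *Let $\tau<0$ and $c=a^2+b^2$, so that $c>|a|$.*

*(a) Let $I$ be a nonempty open interval contained in $\{\lambda: m/c<|\lambda|<m/|a|\}$. For all sufficiently small $\omega$, every self-adjoint extension of $S$ has a discrete eigenvalue in $I$.*

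*(b) In Theorem 1(ii) one can take*
$$\omega_\star=\arctan\frac{1}{2\pi Nc\sqrt{1+c}}.$$

Part (a) comes out of the proof of Theorem 1. It gives arbitrarily many *distinct* eigenvalues of *each sign*. Part (b) is a separate supplement, proved in Section 5. Its angle has a positive limit as $\tau\to0^-$ or $\tau\to-\infty$, whereas the explicit angle of [FHL] tends to zero in both limits.

## 2. Conventions

Dilations preserve $\Gamma$ and $M$. A dilation makes $S$ unitarily equivalent to $m$ times the operator with mass one. **We therefore take $m=1$.** In particular, $\omega_\star$ will not depend on $m$.

For a unit vector $\nu$, put $t=(\nu_2,-\nu_1)$, $\sigma_t=\sigma\cdot t$ and $\sigma_\nu=\sigma\cdot\nu$. The matrices $\sigma_t,\sigma_\nu,\sigma_3$ have the same multiplication table as $\sigma_1,\sigma_2,\sigma_3$. In particular, $i\sigma_3\sigma_\nu=\sigma_t$. Thus $M$ is Hermitian, and

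$$
M^{\pm1}=a\pm b\sigma_t,\qquad \sigma_3M^{\pm1}=a\sigma_3\pm ib\sigma_\nu,\qquad M\sigma_3M=\sigma_3,\qquad M\sigma_\nu M=\sigma_\nu. \tag{1}
$$

On the upper ray $\Gamma_l$ and the lower ray $\Gamma_r$ of $\Gamma$ we have, respectively,

$$
\nu_{l,r}=(-\sin\omega,\pm\cos\omega),\qquad M_{l,r}=a+b(\pm\sigma_1\cos\omega+\sigma_2\sin\omega). \tag{2}
$$

For a constant $\nu$ we use the coordinates $s=x\cdot t$ and $n=x\cdot\nu$, in which

$$D=-i\sigma_t\partial_s-i\sigma_\nu\partial_n+\sigma_3 .$$

The *straight-line operator* $L_\nu$ is $D$ acting on functions that are $H^1$ on each side of $\{n=0\}$ and satisfy $u(s,0^+)=Mu(s,0^-)$. It is symmetric, because $M\sigma_\nu M=\sigma_\nu$ makes the two boundary terms in Green's formula cancel.

We shall use the product rule for a scalar function $\chi$,

$$
(D-\lambda)(\chi u)=\chi(D-\lambda)u-i(\sigma\cdot\nabla\chi)u, \tag{3}
$$

and the following consequence of the spectral theorem, for real $\lambda$:

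$$
u\in\operatorname{dom}S,\quad \|(S-\lambda)u\|<\delta\|u\|\quad\Longrightarrow\quad \sigma(A)\cap(\lambda-\delta,\lambda+\delta)\ne\emptyset. \tag{4}
$$

## 3. Three lemmas

The mass gap of the free Dirac operator follows from $D\sigma_3+\sigma_3D=2$, a standard argument (compare [T, Chapter 5]). With a shell, a boundary term appears. It is the same term that occurs in [HOP, Proposition 3.1] and [FHL, Theorem 3.2].

**Lemma 3.** *For $u\in\operatorname{dom}S$,*
$$
2\operatorname{Re}\langle-i\sigma\cdot\nabla u,\sigma_3u\rangle=\frac ba\int_\Gamma\big(|u_+|^2+|u_-|^2\big).
$$

*Proof.* The matrices $i\sigma_3\sigma_j$, $j=1,2$, are Hermitian, so the integrand on the left is $-\sum_j\partial_j(u^*i\sigma_3\sigma_ju)$. By the divergence theorem its integral is
$$\int_\Gamma(u_-^*\sigma_tu_--u_+^*\sigma_tu_+).$$
Now use $u_-=Mu_+$ and $\sigma_t(M^2-1)=2bM=\frac ba(M^2+1)$. ∎

For $\tau<0$ this term has the wrong sign. On a straight line we can remove it by adding a reflection to the multiplier $\sigma_3$. The resulting inequality is known from [BHT], but I have not seen this proof.

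**Lemma 4.** *For $u\in\operatorname{dom}L_\nu$ one has $\|L_\nu u\|\ge\|u\|/|a|$.*

*Proof.* Define
$$
(Ru)(s,n)=-i\operatorname{sgn}(n)\,\sigma_\nu\,u(s,-n),\qquad J=\sigma_3+bR .
$$
The operator $R$ is self-adjoint and $R^2=1$. Off the line it anticommutes with each of $\sigma_t\partial_s$, $\sigma_\nu\partial_n$ and $\sigma_3$. Hence
$$
J^*=J,\qquad J^2=1+b^2=a^2,\qquad DJ+JD=2 .
$$

We check that $J$ preserves $\operatorname{dom}L_\nu$. Clearly $Ju$ is $H^1$ on each side. Write $v=u(\cdot,0^-)$, so that $u(\cdot,0^+)=Mv$. By (1),
$$
\begin{aligned}
(Ju)(\cdot,0^+)&=(\sigma_3M-ib\sigma_\nu)v=a\sigma_3v,\\
(Ju)(\cdot,0^-)&=(\sigma_3M^{-1}+ib\sigma_\nu)Mv=a\sigma_3Mv .
\end{aligned}
$$
Since $M\sigma_3M=\sigma_3$, the first trace is $M$ times the second, as required.

The symmetry of $L_\nu$ now gives
$$
2\|u\|^2=\langle(L_\nu J+JL_\nu)u,u\rangle=2\operatorname{Re}\langle L_\nu u,Ju\rangle\le2|a|\,\|L_\nu u\|\,\|u\|.\qquad∎
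$$

The third lemma cuts off a wave travelling along a straight shell. We state it for general coefficients because we shall also apply it to the square of a transmission matrix.

**Lemma 5.** *Let $a,b$ be any real numbers with $a^2-b^2=1$ and $ab<0$. Fix $\nu$ and put $M=a+b\sigma_t$. Let $U$ be an open half-plane with $0\in\partial U$ that meets $\{n=0\}$. For every real $\lambda$ with $|\lambda|\ge1/|a|$ and every $\delta>0$, there are $\xi\in\mathbb C^2$ and a scalar Lipschitz function $g$, compactly supported in $U$, such that*
$$
v=\begin{cases}g\,\xi,&n<0,\\ g\,M\xi,&n>0\end{cases}
\qquad\text{satisfies}\qquad\|(D-\lambda)v\|<\delta\|v\| .
$$

*Proof.* Put $\kappa=-b/a>0$, $p=\sqrt{\lambda^2-a^{-2}}$ and $E=e^{ips-\kappa|n|}$. On $E$ times a constant vector, $D$ acts as the matrix
$$
\begin{aligned}
Q&=p\sigma_t-i\kappa\sigma_\nu+\sigma_3=p\sigma_t+a^{-1}\sigma_3M&&\text{for }n<0,\\
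Q'&=p\sigma_t+i\kappa\sigma_\nu+\sigma_3=p\sigma_t+a^{-1}\sigma_3M^{-1}&&\text{for }n>0 .
\end{aligned}
$$
By (1), $Q'M=MQ$. The matrix $Q$ is traceless and $Q^2=p^2-\kappa^2+1=\lambda^2$, so its eigenvalues are $\pm\lambda$. Choose $\xi\ne0$ with $Q\xi=\lambda\xi$. Let $\psi=E\xi$ for $n<0$ and $\psi=EM\xi$ for $n>0$. Then $D\psi=\lambda\psi$, and $w=|\psi|^2$ is a positive integrable function of $n$ alone.

Take a real $\chi\in C_c^\infty(U)$ that does not vanish identically on $\{n=0\}$. Put $g=\chi(\cdot/\rho)E$, so that $v=\chi(\cdot/\rho)\psi$. By (3) and a rescaling of $s$,
$$
\frac{\|(D-\lambda)v\|^2}{\|v\|^2}
=\frac1{\rho^2}\,\frac{\iint|(\nabla\chi)(s,n/\rho)|^2\,w(n)\,ds\,dn}{\iint\chi(s,n/\rho)^2\,w(n)\,ds\,dn}.
$$
As $\rho\to\infty$, both integrals have finite limits by dominated convergence, and the limit of the denominator is positive. So any large $\rho$ works. ∎

## 4. Proof of Theorems 1 and 2(a)

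### Step 1. The case $\tau>0$

Let $|\lambda|\ge1$ and $p=\sqrt{\lambda^2-1}$. Choose $\xi\neq0$ with $(p\sigma_1+\sigma_3)\xi=\lambda\xi$, and a real nonzero $\chi\in C_c^\infty(\Omega_+)$. For $u=\chi(x/\rho)e^{ipx_1}\xi$, formula (3) gives
$$\frac{\|(S-\lambda)u\|}{\|u\|}=\frac{\|\nabla\chi\|}{\rho\|\chi\|}\longrightarrow0\qquad(\rho\to\infty).$$
By (4), $\{|\lambda|\ge1\}\subset\sigma(A)$. This set has no isolated points, so it lies in $\sigma_{\rm ess}(A)$.

Since $b/a>0$, Lemma 3 gives $\operatorname{Re}\langle Su,\sigma_3u\rangle\ge\|u\|^2$. Hence $\|Su\|\ge\|u\|$ on $\operatorname{dom}S$. The spectral subspace of $A$ for $(-1,1)$ lies in $\operatorname{dom}A$, and its nonzero elements satisfy $\|Au\|<\|u\|$. It therefore meets $\operatorname{dom}S$ only in $0$. By (F), its dimension is at most one. This proves (i).

From now on $\tau<0$.

### Step 2. The essential spectrum contains $\{|\lambda|\ge1/|a|\}$

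Apply Lemma 5 with $\nu=\nu_l$ and $U=\{x_2>0\}$. Inside $U$, the sets $\Omega_+$ and $\Omega_-$ coincide with $\{n<0\}$ and $\{n>0\}$. Thus $v\in\operatorname{dom}S$. By (4), $\{|\lambda|\ge1/|a|\}$ lies in $\sigma(A)$, and hence in $\sigma_{\rm ess}(A)$.

### Step 3. There is no other essential spectrum

Suppose that $\lambda\in\sigma_{\rm ess}(A)$ and $|\lambda|<1/|a|$. For each $k$, the spectral subspace of $A$ for $(\lambda-1/k,\lambda+1/k)$ is infinite-dimensional. By (F), so is its intersection with $\operatorname{dom}S$. We can therefore choose an orthonormal sequence $u_k\in\operatorname{dom}S$ with $(S-\lambda)u_k\to0$.

The space $\operatorname{dom}S$ is complete in the piecewise $H^1$ norm, by continuity of traces. By (F) it is also complete in the weaker graph norm. The open mapping theorem shows that the two norms are equivalent, so $(u_k)$ is bounded in $H^1(\Omega_\pm)$. Since $u_k\to0$ weakly, Rellich's theorem gives
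$$
u_k\to0\quad\text{in }L^2\text{ on every disc.} \tag{5}
$$

The closed sectors
$$C_l=\{x_2\le-|x|\sin\omega\},\qquad C_r=\{x_2\ge|x|\sin\omega\}$$
meet only at the origin. Choose smooth functions $\chi_l,\chi_r:\mathbb R^2\to[0,1]$ such that $\chi_j$ vanishes near $C_j$, and such that for $|x|\ge1$ they depend only on $\theta$ and sum to one. Their gradients are bounded and tend to zero at infinity. So (5) implies $\||\nabla\chi_j|\,u_k\|\to0$.

Outside $C_j$, the sets $\Omega_+$ and $\Omega_-$ coincide with $\{x\cdot\nu_j<0\}$ and $\{x\cdot\nu_j>0\}$. Hence $\chi_ju_k\in\operatorname{dom}L_{\nu_j}$. Lemma 4 and (3) give
$$
\big(|a|^{-1}-|\lambda|\big)\|\chi_ju_k\|\le\|(D-\lambda)(\chi_ju_k)\|\le\|(S-\lambda)u_k\|+\||\nabla\chi_j|\,u_k\|\longrightarrow0 .
$$
Thus $u_k\to0$ in $L^2(\{|x|\ge1\})$. Together with (5), this contradicts $\|u_k\|=1$.

### Step 4. Eigenvalues for small angles

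As the wedge closes, its two sides merge into one straight shell. The two transmission matrices multiply, and the merged shell has a smaller gap. This is the Dirac analogue of the doubling of the coupling for Schrödinger operators on a narrow broken line; compare [EN, DR].

Put $M_0=a+b\sigma_1$ and $c=a^2+b^2$. Then
$$M_0^2=c+2ab\,\sigma_1,$$
and the pair $(c,2ab)$ satisfies the hypotheses of Lemma 5. Let $I=(\lambda-\delta,\lambda+\delta)$ be as in Theorem 2(a), so that $|\lambda|>1/c$. Apply Lemma 5 to this pair, with $\nu=(0,1)$ and $U=\{x_1>0\}$. Writing $\eta=M_0\xi$, we obtain
$$
\|(D-\lambda)(gh_0)\|<\delta\|gh_0\|,\qquad
h_0=\begin{cases}M_0\eta,&x_2>0,\\ M_0^{-1}\eta,&x_2<0.\end{cases} \tag{6}
$$
Neither $g$ nor $\eta$ depends on $\omega$. Now open the wedge by setting
$$
h_\omega=\begin{cases}\eta&\text{in }\Omega_+,\\ M_l\eta&\text{in }\Omega_-\cap\{x_2>0\},\\ M_r\eta&\text{in }\Omega_-\cap\{x_2<0\}.\end{cases} \tag{7}
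$$
Then $gh_\omega\in\operatorname{dom}S$. Indeed, the transmission condition holds by construction, and $g$ vanishes near the negative $x_1$-axis, where $h_\omega$ has its only other jump.

For every $\omega$, including $\omega=0$,
$$
(D-\lambda)(gh_\omega)=Gh_\omega,\qquad G=-i\sigma\cdot\nabla g+g(\sigma_3-\lambda).
$$
The matrix function $G$ is bounded, compactly supported and independent of $\omega$. By (2), $M_l\to M_0$ and $M_r\to M_0^{-1}$ as $\omega\to0$. So $h_\omega\to h_0$ boundedly and almost everywhere. By dominated convergence, the strict inequality (6) holds with $h_\omega$ in place of $h_0$ for all sufficiently small $\omega$.

For these $\omega$, (4) shows that every extension $A$ has spectrum in $I$. By Step 3, that spectrum consists of discrete eigenvalues. This proves Theorem 2(a).

Finally, apply this to $N$ disjoint open intervals in $(1/c,1/|a|)$, chosen in terms of $N$ and $\tau$ only. This completes the proof of Theorem 1. ∎

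## 5. Supplement: an explicit angle

This section proves Theorem 2(b) and is not needed for Theorem 1. It uses a variant of the trial functions of [EN] and [FHL].

Take $\eta=(1,0)^T$ in (7). Then $|h_\omega|^2$ equals $1$ in $\Omega_+$ and $c$ in $\Omega_-$. By (1), $h_\omega^*\sigma_3h_\omega=1$ in both regions. Put
$$
\kappa=-\frac ba,\qquad d=\frac1{2c\kappa},\qquad \ell=d\cot\omega,\qquad \phi(y)=e^{-\kappa\max(|y|-d,\,0)} .
$$
Then $\|\phi\|^2=(1+c)/(c\kappa)$ and $\|\phi'\|^2=\kappa$.

For a nonzero $f\in H_0^1(0,\ell)$, extended by zero, the function $u=f(x_1)\phi(x_2)h_\omega$ belongs to $\operatorname{dom}S$. Pointwise,
$$|\sigma\cdot\nabla u|^2=|\nabla u|^2+2\operatorname{Im}(f'\bar f)\,\phi\phi'.$$
The last term is odd in $x_2$ and integrates to zero. Also, $\phi=1$ on the part of $\Gamma$ where $f\neq0$. Using Lemma 3, then $|h_\omega|^2\le c$ and $\cos\omega<1$, we get
$$
\begin{aligned}
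\|Su\|^2-a^{-2}\|u\|^2
&=\|\nabla u\|^2+\kappa^2\|u\|^2-\frac{2\kappa(1+c)}{\cos\omega}\|f\|^2\\
&<c\|\phi\|^2\|f'\|^2+\big(c\|\phi'\|^2+c\kappa^2\|\phi\|^2-2\kappa(1+c)\big)\|f\|^2\\
&=\frac{1+c}{\kappa}\|f'\|^2-\kappa\|f\|^2 .
\end{aligned}
$$

On the span of $\sin(j\pi x_1/\ell)$, $1\le j\le N$, we have
$$\|f'\|\le\frac{N\pi}{\ell}\|f\|=2\pi Nc\kappa\tan\omega\,\|f\|.$$
So if $2\pi Nc\sqrt{1+c}\,\tan\omega\le1$, then $\|Au\|<\|u\|/|a|$ for all nonzero $u$ in an $N$-dimensional space. The spectral projection of $A$ for $(-1/|a|,1/|a|)$ is injective on this space, so it has rank at least $N$. By Step 3, the spectrum in this interval is discrete. ∎

## Appendix. A proof of (F)

This is a condensed form of the separation of variables in [FL]. A reader who accepts that reference, as [FHL] does, can skip it.

Let $S_0=S-\sigma_3$. It is symmetric for the same reason as $L_\nu$, and $A-\sigma_3$ is a self-adjoint extension of it. By von Neumann's extension theory, it suffices to show that $S_0$ is closed and that $\dim\ker(S_0^*-i)\le1$.

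**The angular operator.** With $\sigma_{\rm rad}=\sigma\cdot x/|x|$,
$$
S_0=-i\sigma_{\rm rad}\Big(\partial_r-\frac{\Lambda-1/2}{r}\Big),\qquad\Lambda=\tfrac12-i\sigma_3\partial_\theta .
$$
Here $\Lambda$ acts on piecewise $H^1$ functions on the circle that satisfy the two transmission conditions. It is symmetric because $M\sigma_3M=\sigma_3$. Thus $\Lambda\pm i$ are injective, and by variation of constants they are also surjective. Hence $\Lambda$ is self-adjoint, and its resolvent is compact by Rellich's theorem.

Substitute $\varphi=e^{-i\theta\sigma_3/2}\tilde\varphi$. Then $\Lambda$ becomes $-i\sigma_3\partial_\theta$ and $\sigma_{\rm rad}$ becomes $\sigma_1$. The function $\tilde\varphi$ is antiperiodic, and is multiplied by $M_0=a+b\sigma_1$ at each counterclockwise crossing of $\Gamma$. In particular, $\sigma_{\rm rad}$ preserves $\operatorname{dom}\Lambda$ and anticommutes with $\Lambda$.

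Solving once around the circle identifies $\ker(\Lambda-\mu)$ with $\ker(T_\mu+1)$, where
$$T_\mu=M_0\,e^{i\mu(2\pi-2\omega)\sigma_3}M_0\,e^{2i\mu\omega\sigma_3}.$$
Since $\det T_\mu=1$,
$$
\det(T_\mu+1)=2+\operatorname{tr}T_\mu=4a^2\cos^2(\pi\mu)-4b^2\sin^2\big((\pi-2\omega)\mu\big).
$$
This function is positive at $0$, negative at $1/2$, and has negative derivative in between. It has exactly one zero in $[0,1/2]$. That zero is simple, so $T_\mu+1\ne0$ there. Hence $0$ is not an eigenvalue of $\Lambda$, and $\Lambda$ has exactly one eigenvalue in $(0,1/2)$, counted with multiplicity.

**Closedness.** Expand $u\in\operatorname{dom}S$ as $\sum_kw_k(\log r)\varphi_k(\theta)$, where the $\varphi_k$ form an orthonormal eigenbasis of $\Lambda-1/2$ with eigenvalues $\gamma_k$. Since $u(r,\cdot)\in\operatorname{dom}\Lambda$ for almost every $r$,
$$
\|\nabla u\|^2=\sum_k\int_{\mathbb R}\big(|w_k'|^2+\gamma_k^2|w_k|^2\big),\qquad
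\|S_0u\|^2=\sum_k\int_{\mathbb R}|w_k'-\gamma_kw_k|^2 .
$$
Each mixed term vanishes, because either $\gamma_k=0$ or $w_k\in H^1(\mathbb R)$. So the graph norm of $S_0$ is the piecewise $H^1$ norm, and $S_0$ is closed.

**The deficiency index.** Let $\varphi$ run through the basis eigenfunctions of $\Lambda$ with eigenvalue $\mu>0$. The functions $\varphi$ and $\sigma_{\rm rad}\varphi$ together form an orthonormal basis on the circle.

Suppose $S_0^*v=iv$. Let $p,q\in L^2(0,\infty)$ be the coefficients of $\sqrt r\,v$ along $\varphi$ and $\sigma_{\rm rad}\varphi$. Testing against $r^{-1/2}f(r)\varphi$ and $r^{-1/2}f(r)\sigma_{\rm rad}\varphi$, with $f\in C_c^\infty(0,\infty)$, gives
$$
q'+\frac\mu rq=-p,\qquad p'-\frac\mu rp=-q .
$$
Thus $q$ determines $p$, and $q''=\big(1+\mu(\mu+1)r^{-2}\big)q$. Square integrability at infinity forces $q=C\sqrt r\,K_{\mu+1/2}(r)$, where $K$ is the modified Bessel function. Near $0$, the function $\sqrt r\,K_{\mu+1/2}(r)$ is asymptotic to a positive multiple of $r^{-\mu}$. So $C=0$ unless $\mu<1/2$. Only one $\varphi$ has $0<\mu<1/2$, and therefore $v$ is determined by a single constant. ∎

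## References

Numbered statements refer to the arXiv versions.

[BEHT] J. Behrndt, P. Exner, M. Holzmann, M. Tušek, *On two-dimensional Dirac operators with δ-shell interactions supported on unbounded curves with straight ends*, arXiv:2312.00181.

[BHT] J. Behrndt, M. Holzmann, M. Tušek, *Two-dimensional Dirac operators with general δ-shell interactions supported on a straight line*, J. Phys. A 56 (2023); arXiv:2208.12761.

[DR] V. Duchêne, N. Raymond, *Spectral asymptotics of a broken δ-interaction*, J. Phys. A 47 (2014); arXiv:1312.5947.

[EN] P. Exner, K. Němcová, *Leaky quantum graphs: approximations by point-interaction Hamiltonians*, J. Phys. A 36 (2003), 10173–10193.

[FHL] D. Frymark, M. Holzmann, V. Lotoreichik, *Spectral analysis of the Dirac operator with a singular interaction on a broken line*, J. Math. Phys. 65 (2024); arXiv:2306.04976.

[FL] D. Frymark, V. Lotoreichik, *Self-adjointness of the 2D Dirac operator with singular interactions supported on star-graphs*, Ann. Henri Poincaré 24 (2023); arXiv:2111.09617.

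[HLV] M. Holzmann, V. Lotoreichik, M. Vogel, *On the discrete spectrum of Dirac operators with Lorentz-scalar δ-shell interactions supported on unbounded curves*, arXiv:2608.30651.

[HOP] M. Holzmann, T. Ourmières-Bonafos, K. Pankrashkin, *Dirac operators with Lorentz scalar shell interactions*, Rev. Math. Phys. 30 (2018); arXiv:1711.00746.

[PV] F. Pizzichillo, H. Van Den Bosch, *Self-adjointness of two-dimensional Dirac operators on corner domains*, J. Spectr. Theory 11 (2021), 1043–1079.

[T] B. Thaller, *The Dirac Equation*, Springer, 1992.
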